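# Open Virasoro constraints in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev and Buryak proved genus-zero Virasoro constraints for homogeneous solutions $F^o(t,s)$ of the open WDVV equations, and conjectured an extension to all genera. We show that wherever $F^o_{ss}\neq0$, their operators are conjugate to the sum of the closed Virasoro operators and the Ward operators of a $\beta$-ensemble. Hence, for tame partition functions, the closed constraints imply the open constraints in all genera, with no semisimplicity assumption. For semisimple Frobenius manifolds the tame solution is unique, which proves the conjecture under the single assumption $F^o_{ss}\ne0$. We also show that the constant $3/4$ in the conjecture is in general incompatible with the genus-one open topological recursion, and we find the constant that is compatible.

## 1. Introduction

We work in the setting of [BB]. Let $M$ be a conformal Frobenius manifold of dimension $N$, with potential $F$, metric $\eta$ and conformal dimension $\delta$. Let $F^o(t,s)$ solve the open WDVV equations on $M\times U$, with the unit condition. This means that, with $t^{N+1}=s$, the second derivatives of $(\eta^{\alpha\beta}\partial_\beta F,\,F^o)$ are the structure constants of an associative algebra with unit $e_1=\partial/\partial t^1$. We assume that $EF^o-\frac{3-\delta}{2}F^o$ is affine, where $E$ is the Euler field of $M$ plus $(\frac{1-\delta}{2}s+\mathrm{const})\partial_s$.

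Fix calibrations of $M$ and $F^o$. They determine genus-zero descendant potentials $\mathcal F_0,\mathcal F_0^o$, and closed and open Virasoro operators $L_m,\mathcal L_m$ for $m\ge-1$. These are recalled in §2. A *closed partition function* and an *open extension* of it are expressions
$$Z^c=\exp\sum_{g\ge0}\varepsilon^{2g-2}\mathcal F_g(t_*),\qquad Z=Z^c\exp\sum_{g\ge0}\varepsilon^{g-1}\mathcal F^o_g(t_*,s_*)$$
with the given $\mathcal F_0$ and $\mathcal F_0^o$. Unless stated otherwise, the potentials are formal series at a point $p\in M\times U$, that is, at $(t_0,s_0)=p$, $t_{\ge1}=s_{\ge1}=0$.

### Previous results

- The main theorem of [BB] (Theorem 3.4) is the genus-zero constraint: the coefficient of $\varepsilon^{-1}$ in $Z^{-1}\mathcal L_mZ$ vanishes. In [BB, §5] it is conjectured that for semisimple $M$, possibly under additional assumptions, Givental's partition function has a canonical open extension with $\mathcal L_mZ=0$.
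- For $F=t^3/6$ and $F^o=ts+s^3/6$, the all-genus constraints were conjectured by Pandharipande, Solomon and Tessler [PST] and proved by Buryak and Tessler [BT]. Buryak [Bu] expressed this solution through the KdV wave function. Bertola and Yang [BY] extended that formula, with the string equation, to $A_{r-1}$.
- The best general result we know is due to Alexandrov, Basalaev and Buryak [ABB]. When the $(N+1)$-dimensional algebra is semisimple, they construct open extensions in all genera. They prove the string equation (the case $m=-1$), the dilaton equation, and the topological recursion relations in genera $0$ and $1$. Their theorems do not include the higher Virasoro constraints.

The genus-one relation, solved by Brauer and Buryak [BrB], reads
$$T_{\alpha,a}\mathcal F_1^o=\frac12\frac{\partial^2\mathcal F_0^o}{\partial t^\alpha_a\partial s_0},\qquad T_{\alpha,a}=\frac{\partial}{\partial t^\alpha_{a+1}}-\frac{\partial^2\mathcal F_0}{\partial t^\alpha_a\partial t_0^\beta}\eta^{\beta\gamma}\frac{\partial}{\partial t_0^\gamma}-\frac{\partial\mathcal F_0^o}{\partial t_a^\alpha}\frac{\partial}{\partial s_0},\tag{1.1}$$
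where $1\le\alpha\le N+1$, $a\ge0$ and $t^{N+1}_a=s_a$.

### New results

The operator $\mathcal L_m$ contains the term $\frac34\big(\delta_{m,0}+\varepsilon(m+1)!\,\partial/\partial s_{m-1}\big)$. Let $\mathcal L_m^\kappa$ be obtained by replacing this $3/4$ by an arbitrary $\kappa\in\mathbb C$. Put $\lambda=F^o_s$, normalised as in §2.1, and let $\mathcal U$ be multiplication by the Euler field on $TM$.

A partition function is *tame at $p$* if, for each $g$ and $n$, only finitely many of its genus-$g$, $n$-point ancestor correlators at $p$ are nonzero. Every cohomological field theory has this property for dimension reasons. The corresponding spaces $\mathcal T_p^c$ (closed) and $\mathcal T_p$ (open) are defined in §2.2.

**Theorem A.** *Let $F^o_{ss}(p)\ne0$ and $\kappa\in\mathbb C$. There is an explicit injective $\mathbb C((\varepsilon))$-linear map $\Gamma:\mathcal T_p^c\to\mathcal T_p$ such that*
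$$\mathcal L_m^\kappa\,\Gamma=\Gamma\,L_m\qquad(m\ge-1).$$
*It sends every tame closed partition function $Z^c$ to a tame open extension of $Z^c$. So $\Gamma Z^c$ satisfies the open Virasoro constraints in all genera if and only if $Z^c$ satisfies the closed ones.*

No semisimplicity is assumed here. The hypothesis of [ABB] implies ours, because $\partial_s\circ\partial_s=F^o_{ss}\partial_s$.

**Theorem B.**

1. *If moreover $\lambda(p)$ is not an eigenvalue of $\mathcal U$, then $\Gamma$ is a bijection from the solutions of the closed constraints in $\mathcal T^c_p$ onto the solutions of the open constraints in $\mathcal T_p$.*
2. *Let $M$ be analytic and semisimple at every point, and let $Z^c$ be Givental's partition function. Let $O\subset M\times U$ be a simply connected domain on which $F^o$ is analytic and $F^o_{ss}\ne0$. For every $\kappa$ there are $\mathcal F_g^o\in\mathcal O(O)[[t_{\ge1},s_{\ge1}]]$, $g\ge1$, such that $Z$ is tame at every point of $O$ and $\mathcal L_m^\kappa Z=0$ for all $m\ge-1$. They are unique up to additive constants.*

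For $\kappa=3/4$, part 2 is the conjecture of [BB], with $F^o_{ss}\ne0$ as the additional assumption.

**Theorem C.** *On $\{F^o_{ss}\neq0\}$ the function*
$$h=\frac{1}{2F^o_{ss}}\sum_{\alpha,\beta\le N}\eta^{\alpha\beta}\,E\Big(\frac{\partial F^o}{\partial t^\alpha}\Big)\frac{\partial^2F^o}{\partial t^\beta\partial s}\tag{1.2}$$
*is locally constant. Let $F^o_{ss}(p)\ne0$, and let $Z^c$ be a tame closed partition function satisfying the closed constraints.*

1. *$\Gamma Z^c$ satisfies (1.1) if and only if $\kappa=1-h$.*
2. *For $\kappa=1-h$, the function $Z=\Gamma Z^c$ satisfies $(k+1)!\,\varepsilon\,\partial_{s_k}Z=(\varepsilon\partial_{s_0})^{k+1}Z$ for all $k\ge0$.*
3. *Suppose that $\lambda(p)$ is not an eigenvalue of $\mathcal U$. If any open extension of $Z^c$, tame or not, satisfies both (1.1) and all the constraints $\mathcal L_m^\kappa Z=0$, then $\kappa=1-h$.*

For the example of [PST] one finds $1-h=3/4$. For $A_{r-1}$, in the normalisation of §8, one finds $1-h=(r+1)/2r$.

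The canonical solution can be singular along $F^o_{ss}=0$ (see §8). At such points we prove existence only.

**Proposition D.** *Let $F^o$ and $p$ be arbitrary. Suppose that $M$ is semisimple at $p$, or that $\delta\notin\{3,5,7,\dots\}$. Then every closed partition function satisfying the closed constraints has a formal open extension at $p$ with $\mathcal L_mZ=0$ for all $m\geq-1$.*

We do not identify our potentials with geometrically defined open invariants, or with those of [ABB].

Several ideas come from earlier work. Vertex operators built from periods, and their propagators, are due to Givental [G2]; see also [BM]. Integrating a wave function follows [Bu, BY]. The role of $F^o_s$ as a superpotential appears in [Alc, BB2, Alm]. The uniqueness statement is an open analogue of the theorem of Dubrovin and Zhang [DZ].

## 2. Preliminaries

### 2.1. Genus zero

This subsection restates material from [BB, §§3, 4.3, 4.4] in terms of generating series.

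Let $H=\mathbb C^N$ and $\tilde H=H\oplus\mathbb Ce_{N+1}$. Greek subscripts on $F^o$ and $\lambda$ denote derivatives. Let $\tilde C_\gamma$ and $\tilde{\mathcal U}$ be multiplication by $e_\gamma$ and by $E$ on $\tilde H$. Their last rows are $(F^o_{\alpha\gamma})_\alpha$ and $(EF^o_\alpha)_\alpha$, and their other rows do not depend on $s$. The second open WDVV equation says that $d\lambda:(\tilde H,\circ)\to\mathbb C$ is an algebra homomorphism.

All matrices with a tilde preserve $\mathbb Ce_{N+1}$. The same letter without the tilde denotes the upper left $N\times N$ block. We write $\langle\,,\rangle$ for the form $\eta^{-1}$ on row vectors. The matrices $C_\gamma$ and $\mathcal U$ are self-adjoint, and the grading matrix $\mu$ is skew-adjoint. Put $\tilde\mu=\operatorname{diag}(\mu,\frac12)$.

The calibration is the series $\tilde S=1+\sum_{d\ge0}\tilde S_{d+1}z^{-d-1}$. In the notation of [BB], $\tilde S_{d+1}$ has entries $\Omega^{\alpha,0}_{\beta,d}$ and last row $\Phi_{\beta,d}$. As there, $\tilde S_1e_1=(t,s)$. We add a linear function to $F^o$ so that $F^o_\alpha=\Phi_{\alpha,0}$.

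The calibration comes with a constant series $\tilde R(z)=\sum_{n\ge1}\tilde R_nz^{-n}$, where $[\tilde\mu,\tilde R_n]=n\tilde R_n$ and $\tilde R_ne_{N+1}=0$. Define operators on $\tilde H((z^{-1}))$ by
$$\tilde\Lambda_\infty=\big(z\partial_z+\tfrac12+\tilde\mu+\tilde R(z)\big)\circ z,\qquad \tilde\Lambda=\big(z\partial_z+\tfrac12+\tilde\mu\big)\circ z+\tilde{\mathcal U}.$$
The axioms of a calibration are
$$\partial_\gamma\tilde S=z^{-1}\tilde C_\gamma\tilde S,\qquad \tilde S\tilde\Lambda_\infty=\tilde\Lambda\tilde S,\qquad S^*(-z)S(z)=1.\tag{2.1}$$
They imply
$$EF^o_\alpha=(\mu^\alpha+\tfrac12)F^o_\alpha+\mathrm{const},\qquad E\lambda=\lambda,\qquad \tilde Se_{N+1}=e^{\lambda/z}e_{N+1}.\tag{2.2}$$
For the last identity, note that by induction $\Phi_{N+1,d}-\lambda^{d+1}/(d+1)!$ is a constant of Euler degree $d+1$, hence zero.

Put $q=\sum_{d\ge0}t_dz^d-ze_1$ and $\tilde q=q+\sum_{d\ge0}s_dz^de_{N+1}$. Let $v(t_*,s_*)$ be the topological solution of the extended principal hierarchy, and let $\tilde S_v$ be the calibration at $v$. Write $[\,\cdot\,]_+$ for the part of nonnegative degree in $z$. By [BB, §4.4],
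$$w:=[\tilde S_v\tilde q]_+\in z\tilde H[[z]],\qquad \mathcal F_0^o=(\tilde S_v\tilde q)^{N+1}_{-1},\qquad \frac{\partial\mathcal F_0^o}{\partial t^\alpha_d}=\Phi_{\alpha,d}(v),\tag{2.3}$$
$$\mathbf J:=q+\sum_{d\ge0}(-z)^{-d-1}\eta^{-1}\frac{\partial\mathcal F_0}{\partial t_d}=S_v^{-1}[S_vq]_+.\tag{2.4}$$
The vanishing of $w_0$ is the string equation. The Hessian of $\mathcal F_0$ is a quadratic form $\Omega_v$ depending only on $v$, and $\mathcal F_0=\frac12\Omega_v(q)$.

### 2.2. Tameness

From now on $\tilde S,\tilde\Lambda,\tilde{\mathcal U},\Omega$ are taken at $p$ unless another point is indicated. We add a variable $s_{-1}$ and multiply every open extension by $e^{s_{-1}/\varepsilon}$. The *ancestor coordinates* are defined by
$$[\tilde S\tilde q]_+=\bar q+\sum_{d\ge0}\bar s_dz^de_{N+1},\qquad \bar q=\sum_{d\ge0}\bar t_dz^d-ze_1,\qquad \bar s_{-1}=s_{-1}+(\tilde S\tilde q)^{N+1}_{-1}.$$
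The variables $\bar t_d,\bar s_d$ with $d\ge0$ vanish at $p$. Give each of them, and $\varepsilon$, degree one. Let $\mathcal R$ be the ring of series $\sum_{k\ge k_0}X_k$ in which $X_k\in\mathbb C[\varepsilon^{\pm1}][\bar t,\bar s_{\ge0}]$ is a homogeneous *polynomial* of degree $k$. Let $\mathcal R^c$ be the subring not involving $\bar s$. Put
$$\mathcal T_p^c=e^{\Omega(q)/2\varepsilon^2}\mathcal R^c,\qquad \mathcal T_p=e^{\Omega(q)/2\varepsilon^2+\bar s_{-1}/\varepsilon}\,\mathcal R.$$

By §2.1, $\mathcal F_0-\frac12\Omega(q)$ vanishes to third order at $p$, and $s_{-1}+\mathcal F_0^o-\bar s_{-1}$ vanishes to second order. So once the exponential prefactor is removed, all nonconstant terms of $\log Z$ have positive degree. Their coefficients are the ancestor correlators. Each degree involves finitely many pairs $(g,n)$, so tameness means exactly $Z^c\in\mathcal T^c_p$ and $Z\in\mathcal T_p$.

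### 2.3. The operators

For a polynomial $\xi(x)=\sum\xi_mx^{m+1}$ put $L(\xi)=\sum\xi_mL_m$, and similarly $\mathcal L^\kappa(\xi)$. The commutation relations read $[L(\zeta),L(\xi)]=L(\zeta'\xi-\zeta\xi')$. We use the divided differences
$$\xi[x,y]=\frac{\xi(x)-\xi(y)}{x-y},\qquad \xi[u,x,y]=\frac{\xi[u,x]-\xi[x,y]}{u-y}.$$

The recursion defining the matrices $P_m$ in [BB, §2.2] gives, by induction on $m$,
$$\tilde\Lambda_\infty^{m+1}z^{-1}(z^da)=\sum_kz^k\,[P_m(\tilde\mu+d+1,\tilde R(1))]_{m+d-k}\,a\qquad(a\in\tilde H,\ d\in\mathbb Z).$$
These matrices are the coefficients of $L_m$ and $\mathcal L_m$. Put
$$J=\sum_kJ_kz^k=\varepsilon^{-1}q+\varepsilon\sum_{d\ge0}(-z)^{-d-1}\eta^{-1}\frac{\partial}{\partial t_d}.$$
Then the closed operators are
$$L(\xi)=\tfrac12\sum_k(-1)^{k+1}:\!\eta\big(J_{-k-1},(\xi(\Lambda_\infty)z^{-1}J)_k\big)\!:+\ \mathrm{const}.\tag{2.5}$$

A *covector* is a sequence $f=(f_d)_{d\in\mathbb Z}$ of row vectors, acting by $f(\sum a_dz^d)=\sum f_da_d$. Operators act on covectors from the right. Put
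$$\{f,g\}=[f(J),g(J)]=\sum_d(-1)^d\langle f_d,g_{-d-1}\rangle,$$
$$(f,g)=\{fz^{-1},g\}=\sum_d(-1)^d\langle f_{d-1},g_{-d-1}\rangle.$$
For covectors that vanish for $d\ll0$ these sums are finite. On such covectors the form $(\,,)$ is symmetric and $S$-invariant. The operator $\Lambda$ is self-adjoint for it, as one sees from $(f\Lambda)_{d-1}=f_d(d+\frac12+\mu)+f_{d-1}\mathcal U$.

Let $\mathsf B(z^d)=x^{d+1}/(d+1)!$ for $d\ge-1$, and $\mathsf B(z^d)=0$ otherwise. On $\mathbb C((z^{-1}))e_{N+1}$, the map $\mathsf B$ turns $\tilde\Lambda_\infty$ into multiplication by $x$, and $z^{-1}$ into $\partial_x$. Put $\mathsf s(x)=\mathsf B(\sum_{d\ge-1}s_dz^d)$. Define $\nu$ linearly by $\nu(x^k)=k!\,\varepsilon\,\partial/\partial s_{k-1}$. Thus $\nu(f)$ is $\varepsilon$ times the derivative along $\mathsf s\mapsto\mathsf s+f$, and $\nu(1)=1$ on $\mathcal T_p$.

Let $r_\infty(x)$ be the covector $a\mapsto\mathsf B\big((z\tilde R(z)a)^{N+1}\big)$ on $H((z^{-1}))$. The lower left block of $\xi(\tilde\Lambda_\infty)z^{-1}$, followed by $\mathsf B$, is $\rho_\infty=r_\infty\,\xi[\Lambda_\infty,x]\,z^{-1}$. The definition of the open operators in [BB, §3] therefore reads
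$$\mathcal L^\kappa(\xi)=L(\xi)+\nu\big(\rho_\infty(J)\big)+\varepsilon^{-1}\nu(\xi\,\mathsf s')+\kappa\,\nu(\xi'),\tag{2.6}$$
with coefficients written to the left of derivatives.

We now remove the factor $e^{\Omega(q)/2\varepsilon^2}$ and pass from $t$ to $\bar t$. This replaces $J$ by $S^{-1}\bar J$, where $\bar J$ is defined like $J$ in the variables $\bar q$. This is Givental's formula for the quantisation of $S$ [G1]. So $L(\xi)$ becomes an operator $\bar L(\xi)$ of the form (2.5), with $\bar J,\Lambda$ in place of $J,\Lambda_\infty$. It preserves polynomials in $\bar t$. With
$$\ell=\xi(\Lambda)z^{-1},\qquad r=r_\infty S^{-1},\qquad \rho=r\,\xi[\Lambda,x]\,z^{-1},$$
we have $[\bar L(\xi),f(\bar J)]=(f\ell)(\bar J)$, and $\rho_\infty(J)$ becomes $\rho(\bar J)$.

We need two properties of $r$:
$$r_d=0\ \text{ for } d\le-2,\qquad \big(r(x)\tau(\Lambda),r(y)\big)=0\ \text{ for every polynomial }\tau.\tag{2.7}$$
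The first holds because $z\tilde R(z)$ and $S^{-1}$ contain no positive powers of $z$. For the second, $S$-invariance lets us replace $r,\Lambda$ by $r_\infty,\Lambda_\infty$. Since $[\tilde\mu,\tilde R_n]=n\tilde R_n$, all components of $r_\infty$ and of $r_\infty\tau(\Lambda_\infty)$ are supported on indices with $\mu^\alpha\in\{-\frac12,-\frac32,\dots\}$. But $\eta^{\alpha\beta}\ne0$ requires $\mu^\alpha+\mu^\beta=0$.

## 3. Periods attached to $F^o$

In §§3–8 we assume $\lambda_s(p)\neq0$. Write $p=(t,s)$ and $\lambda_0=\lambda(p)$. Define $\sigma(x)$ near $x=\lambda_0$ by $\lambda(t,\sigma(x))=x$ and $\sigma(\lambda_0)=s$. Put $p_x=(t,\sigma(x))$.

Define a covector $\phi=\phi^p(x)$ with components in $\tilde H^*$ by
$$(\phi_0)_\alpha=F^o_\alpha(p_x)-F^o_\alpha(p),\qquad \phi_d'=\phi_{d-1}\ \ (d\in\mathbb Z),\qquad \phi_d(\lambda_0)=0\ \ (d\ge0).$$
Thus $\phi z^{-1}=\phi'$, and $\phi_d=O((x-\lambda_0)^{d+1})$ for $d\geq0$. The last entry of $\phi_d$ is $(x-\lambda_0)^{d+1}/(d+1)!$ for $d\ge-1$, and zero otherwise. Also
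$$\phi_{-1}=(d\lambda/\lambda_s)(p_x)=:(I(x),1).$$

**Lemma 1.**

- (a) $\phi\tilde\Lambda=x\phi$.
- (b) $\partial_\gamma\phi=-\phi z^{-1}\tilde C_\gamma$, where $\partial_\gamma$ acts on $p$ with $x$ fixed. Hence $\phi^p\tilde S_p\tilde S_v^{-1}=\phi^v$ as formal series in $v-p$.
- (c) $\langle I(x)(x-\mathcal U),I(x)\rangle=2h$, and this quantity is locally independent of $x$ and $p$.

*Proof.* (a) We must show that
$$\Theta_d=\phi_{d-1}(x-\tilde{\mathcal U})-\phi_d(\tilde\mu+d+\tfrac12)$$
vanishes for all $d$. We have $\Theta_d'=\Theta_{d-1}$, and $\Theta_d(\lambda_0)=0$ for $d\ge1$. So it suffices to treat $d=0$.

Since $d\lambda$ is multiplicative and $E\lambda=\lambda$, we have $\phi_{-1}\tilde{\mathcal U}(p_x)=x\phi_{-1}$. By (2.2), the matrix $\tilde{\mathcal U}(p_x)-\tilde{\mathcal U}(p)$ has last row $\phi_0(\tilde\mu+\frac12)$ and all other rows zero. The last entry of $\phi_{-1}$ is $1$, so $\Theta_0=0$.

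(b) The same argument applied to $\tilde C_\gamma$ gives
$$(\phi_{-1}\tilde C_\gamma(p))_\alpha=\frac{\lambda_\alpha\lambda_\gamma}{\lambda_s}(p_x)-F^o_{\alpha\gamma}(p_x)+F^o_{\alpha\gamma}(p)=-\partial_\gamma(\phi_0)_\alpha .$$
This is the claim for $d=0$. For $d<0$, differentiate in $x$. For $d\ge1$, integrate, noting that $\partial_\gamma\phi_d$ and $\phi_{d-1}$ both vanish at $x=\lambda_0$. Finally, $\phi^p\tilde S_p\tilde S_v^{-1}$ and $\phi^v$ satisfy the same linear system in $v$ and agree at $v=p$.

(c) From $\Theta_{-1}=0$ we get
$$I'(x-\mathcal U)=I(\mu-\tfrac12),\qquad\text{that is,}\qquad \big(I(x-\mathcal U)\big)'=I(\mu+\tfrac12).\tag{3.1}$$
So $Q=\langle I(x-\mathcal U),I\rangle$ has $x$-derivative $2\langle I\mu,I\rangle=0$.

The equation $\phi_{-1}\tilde{\mathcal U}(p_x)=x\phi_{-1}$ gives $I(x-\mathcal U)=(EF_\alpha^o(p_x))_{\alpha\le N}$. Hence $Q=2h(p_x)$. By (2.2) and the computation in (b), it also gives $\partial_\gamma(I(x-\mathcal U))=-IC_\gamma(\mu+\frac12)$. Since $\partial_\gamma I=-I'C_\gamma$ by (b),
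$$\partial_\gamma Q=-\big\langle IC_\gamma,\ I(\tfrac12-\mu)+I'(x-\mathcal U)\big\rangle=0.\qquad\square$$

**Lemma 2.** *There is a symmetric power series $W(x,y)$ at $(\lambda_0,\lambda_0)$, with zero constant term, such that for every polynomial $\xi$,*
$$\xi(x)W_x+\xi(y)W_y+2h\,\xi[x,y]=\Big\langle I(x)\,\frac{\xi(x)(y-\mathcal U)-\xi(y)(x-\mathcal U)}{x-y},\,I(y)\Big\rangle.\tag{3.2}$$

*Proof.* Put $n_1=\langle I(x)(y-\mathcal U),I(y)\rangle$ and $n_2=\langle I(x)(x-\mathcal U),I(y)\rangle$. By Lemma 1(c), the form
$$\frac{n_1-2h}{x-y}\,dx+\frac{n_2-2h}{y-x}\,dy$$
is regular on the diagonal. It is symmetric in $x$ and $y$. It is closed if and only if $(x-y)(\partial_yn_1+\partial_xn_2)=n_2-n_1$. By (3.1) and the skew-adjointness of $\mu$, both sides equal $(x-y)\langle I(x),I(y)\rangle$. Let $W$ be its primitive. $\square$

## 4. Decoupling the operators

Define new variables $V_k$ by
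$$V(x)=\phi\Big(\bar q+\sum_{d\ge-1}\bar s_dz^de_{N+1}\Big)=\sum_{k\ge0}V_k(x-\lambda_0)^k .$$
Then $V_0=\bar s_{-1}$. For $k\geq1$, $V_k-\bar s_{k-1}/k!$ is a linear function of $\bar q_0,\dots,\bar q_{k-1}$.

Denote values at $p$ by a superscript $\circ$. We have $(V')^\circ=-\phi_0e_1=s-\sigma(x)$, so $V_1^\circ=0$ and $V_2^\circ\ne0$. The variables $\bar t$ and $V_k-V_k^\circ$ ($k\ge1$) generate the same polynomial ring as $\bar t,\bar s_{\ge0}$. We may therefore use them to describe $\mathcal R$.

Step 1 below shows that $V-\mathsf s$ depends only on $\bar t$. So $\nu$ extends to power series by $\nu((x-\lambda_0)^k)=\varepsilon\,\partial/\partial V_k$. For series in two variables put $\nu^2(f(x)g(y))=\nu(f)\nu(g)$. In the coordinates $(\bar t,V)$ define
$$\Delta=\sum_{d\ge0}(-1)^{d+1}\nu\big(\partial_x^dI_\alpha\big)\,\eta^{\alpha\beta}\,\varepsilon\frac{\partial}{\partial\bar t^\beta_d}+\frac12\nu^2(W),$$
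$$\mathcal V(\xi)=\varepsilon^{-1}\nu(\xi V')+\kappa\,\nu(\xi')+h\,\nu^2(\xi[x,y]).$$
On $e^{V_0/\varepsilon}$ times polynomials, $\Delta$ preserves degree and is locally nilpotent. Hence $e^{\Delta}$ is an automorphism of $e^{V_0/\varepsilon}\mathcal R$.

**Proposition 3.** *On $e^{V_0/\varepsilon}\mathcal R$, in the coordinates $(\bar t,V)$,*
$$e^{-\Delta}\,\mathcal L^\kappa(\xi)\,e^{\Delta}=\bar L(\xi)+\mathcal V(\xi).$$

*Proof.* **Step 1: the covector $\psi$.** For $a\in H[z^{\pm1}]$ put $\psi(a)=\phi\big(\tilde S(S^{-1}a\oplus0)\big)$. This is a finite sum, because the $H$-component of the argument is $a$, and $\phi$ kills $z^de_{N+1}$ for $d\le-2$. The lower left block of $\tilde S$ is $O(z^{-1})$, so $\psi_{-d-1}=\partial_x^dI$ for $d\ge0$. Write $\psi=\psi_++\psi_-$ for the parts with $d\ge0$ and $d<0$. Then
$$\Delta=\nu(\psi_-(\bar J))+\tfrac12\nu^2(W).$$

By (2.2), $\phi\tilde S=\mathsf B$ on $\mathbb C((z^{-1}))e_{N+1}$. Together with $S^{-1}\bar q=q+O(z^{-1})$, this gives
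$$V=\mathsf s+\psi_+(\bar q).\tag{4.1}$$
Together with (2.1) and Lemma 1(a), it gives
$$\psi(\Lambda-x)=-r,\qquad\psi z^{-1}=\psi',\qquad\text{hence}\qquad\psi\ell+\rho=\xi\psi'.\tag{4.2}$$

Let $\chi(x)$ be the covector whose only nonzero component is $\chi_{-1}=I(x)(x-\mathcal U)$. By (4.2) and (2.7), $\psi_-(\Lambda-x)$ vanishes in degrees $d\le-2$. It vanishes in degrees $d\ge0$ because $\Lambda$ preserves $H[z]$. In degree $-1$ it equals $I(\mathcal U-x)$. Thus $\psi_-(\Lambda-x)=-\chi$, and
$$\theta(x):=\psi_+(x)(\Lambda-x)=\chi(x)-r(x).\tag{4.3}$$

**Step 2: the change of variables.** By (4.1), passing from $(\bar t,s)$ to $(\bar t,V)$ replaces $f(\bar J)$ by $f(\bar J)+\nu(\{f,\psi_+\})$. So (2.6) becomes
$$\mathcal L^\kappa(\xi)=\bar L(\xi)+\varepsilon^{-1}\nu(\xi V')+\kappa\nu(\xi')+\nu(\omega(\bar J))+\tfrac12\nu^2(c_+),$$
where
$$\omega=\psi_+\ell+\rho-\xi\psi_+'=\xi\psi_-'-\psi_-\ell,$$
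$$c_+=\{\psi_+(x)\ell,\psi_+(y)\}+\{\rho(x),\psi_+(y)\}+\{\rho(y),\psi_+(x)\}.$$
The two expressions for $\omega$ agree by (4.2). The first shows that $\omega_d=0$ for $d\ll0$. The second shows that $\omega_d=0$ for $d\ge1$ and that $\omega_0=-I\,\xi(\mathcal U)$.

**Step 3: conjugation.** We have $[\varepsilon^{-1}\nu(\xi V'),\nu(f)]=-\nu(\xi f')$. Put
$$c_-=\{\omega(x),\psi_-(y)\}=-\langle I(x)\xi(\mathcal U),I(y)\rangle .$$
Then
$$[\mathcal L^\kappa(\xi),\Delta]=-\nu(\omega(\bar J))+\nu^2(c_-)-\tfrac12\nu^2\big(\xi(x)W_x+\xi(y)W_y\big),$$
$$[[\mathcal L^\kappa(\xi),\Delta],\Delta]=-\nu^2(c_-).$$
Higher commutators vanish. Therefore
$$e^{-\Delta}\mathcal L^\kappa(\xi)e^\Delta=\bar L(\xi)+\varepsilon^{-1}\nu(\xi V')+\kappa\nu(\xi')+\tfrac12\nu^2\big(c_++c_--\xi(x)W_x-\xi(y)W_y\big).$$
It remains to show that $c_++c_-$ is the right side of (3.2).

**Step 4: computing $c_++c_-$.** Put $\tau(u)=\xi[u,x,y]$. Newton's interpolation formulas are
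$$\xi[u,x]=\xi[x,y]+\tau(u)(u-y),\qquad \xi(u)=\xi(x)+\xi[x,y](u-x)+\tau(u)(u-x)(u-y).$$
The covectors $\psi_+,\theta,r$ are supported in degrees $\ge-1$. So each is orthogonal to $\psi_+(y)$ under $(\,,)$. Substitute $u=\Lambda$ and use self-adjointness. Writing $\tau$ for $\tau(\Lambda)$, we obtain
$$c_+=(\theta(x)\tau,\theta(y))+(r(x)\tau,\theta(y))+(\theta(x)\tau,r(y)).$$
By (4.3) and (2.7),
$$c_+=(\chi(x)\tau,\chi(y))-(r(x)\tau,r(y))=\big\langle I(x)\,\tau(\mathcal U)(\mathcal U-x)(\mathcal U-y),\,I(y)\big\rangle .$$
Newton's formula with $u=\mathcal U$ now gives
$$c_++c_-=-\big\langle I(x)\big(\xi(x)+\xi[x,y](\mathcal U-x)\big),I(y)\big\rangle .$$
This is the right side of (3.2). $\square$

## 5. The solution of $\mathcal V(\xi)Y=0$

Let $x_*$ be the critical point of $V$ near $\lambda_0$, and write $V(x_*+u)=c_0+\sum_{k\ge2}c_ku^k$. The quantities $x_*$, $c_0-V_0$ and $c_k$ ($k\ge2$) lie in $\mathbb C[V_2^{\pm1},V_3,\dots][[V_1]]$. Moreover $c_0=V_0+O(V_1^2)$.

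**Lemma 4.** *For all $\kappa,h\in\mathbb C$ there is $Y=\exp\sum_{g\ge0}\varepsilon^{g-1}Y_g(V)\in e^{V_0/\varepsilon}\mathcal R$ such that $\mathcal V(\xi)Y=0$ for all $\xi$, and*
$$Y_0=c_0,\qquad Y_1=-\frac{\kappa+h}{2}\log\frac{c_2}{V_2^\circ}.$$
*If $\kappa+h=1$, then $\nu(f)\nu(g)Y=\nu(fg)Y$. Every $X\in e^{V_0/\varepsilon}\mathcal R$ killed by all $\mathcal V(\xi)$ has the form $AY$ with $A\in\mathcal R^c$.*

*Proof.* Let $n\ge1$ be an integer and $\beta\ge0$ an even integer. Consider the formal Gaussian expansion at $x_1=\dots=x_n=x_*$ of
$$\int\prod_{i<j}(x_i-x_j)^\beta\exp\Big(\frac1{n\varepsilon}\sum_iV(x_i)\Big)\,dx_1\cdots dx_n .$$
The operator $\nu(f)$ inserts $\frac1n\sum f(x_i)$. The integral of $\sum_i\partial_{x_i}(\xi(x_i)\cdot\text{integrand})$ vanishes. This standard Ward identity says that $\mathcal V(\xi)$ kills the integral when
$$\kappa=n(1-\beta/2),\qquad h=\beta n^2/2.\tag{5.1}$$

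Up to a factor independent of $V$, the integral equals
$$Y=e^{c_0/\varepsilon}\Big(\frac{c_2}{V_2^\circ}\Big)^{-(\kappa+h)/2}\,\mathbb E\Big[\exp\Big(\varepsilon^{-1}\sum_{k\ge3}c_k\pi_k\Big)\Big].\tag{5.2}$$
Here $\pi_k=\frac1n\sum_i(x_i-x_*)^k$, and $\mathbb E$ is the normalised average for the potential $c_2u^2$. The exponent comes from scaling, since $n+\beta n(n-1)/2=\kappa+h$.

For a monomial $\Pi$ in $\pi_1,\pi_2,\dots$ and $k\ge1$, integration by parts gives
$$-\frac{2c_2}{\varepsilon}\mathbb E[\pi_k\Pi]=\mathbb E\Big[\Big(\kappa(k-1)\pi_{k-2}+h\!\!\sum_{i+j=k-2}\!\!\pi_i\pi_j\Big)\Pi+\sum_{l\ge1}l\,\pi_{k+l-2}\frac{\partial\Pi}{\partial\pi_l}\Big],\qquad\pi_0=1 .$$
Give $\pi_k$ weight $k$. By this recursion, moments of odd weight vanish, and a moment of weight $2j$ is $(\varepsilon/c_2)^j$ times a polynomial in $\kappa,h$. So the last factor of (5.2) lies in $1+\varepsilon\,\mathbb Q[\kappa,h,c_2^{-1},c_3,\dots][[\varepsilon]]$.

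Thus (5.2) defines an element of $e^{V_0/\varepsilon}\mathcal R$ for all $\kappa,h$, with the stated $Y_0$ and $Y_1$. The coefficients of $Y^{-1}\mathcal V(\xi)Y$ are polynomials in $\kappa,h$. They vanish on the Zariski dense set (5.1), hence identically.

The points (5.1) with $n=1$ are Zariski dense in the line $\kappa+h=1$. So on this line $Y$ is proportional to $\int e^{V(x)/\varepsilon}dx$, and $\nu(f)\nu(g)Y=\nu(fg)Y$.

For the last claim, subtract a suitable $AY$ so that $X$ vanishes at $V_{\ge1}=V^\circ_{\ge1}$. The operator $\mathcal V(\xi)$ is the derivative along $\xi\,(V')^\circ$, which has degree $-1$, plus terms of degree $0$. So the lowest homogeneous component of $e^{-V_0/\varepsilon}X$ is killed by all these derivatives. It is a polynomial, and $(V')^\circ$ has a simple zero at $\lambda_0$. Hence it does not depend on $V_{\ge1}$, and so it is zero. Therefore $X=0$. $\square$

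## 6. Proof of Theorem A

Define
$$\Gamma\big(e^{\Omega(q)/2\varepsilon^2}A\big)=e^{\Omega(q)/2\varepsilon^2}\,e^{\Delta}(AY),\qquad A\in\mathcal R^c.\tag{6.1}$$
This map is injective. By Proposition 3 and Lemma 4, $\mathcal L^\kappa(\xi)\Gamma=\Gamma L(\xi)$. It remains to show that $\Gamma Z^c$ has the correct genus expansion and the correct genus-zero part.

**Genus expansion.** Write $Z^c=e^{\Omega(q)/2\varepsilon^2}A$ with $\log A=\sum\varepsilon^{2g-2}\bar{\mathcal F}_g$. By Wick's theorem, $\log e^\Delta(AY)$ is a sum over connected graphs. Closed vertices carry derivatives of $\varepsilon^{2g-2}\bar{\mathcal F}_g$, and open vertices carry derivatives of $\varepsilon^{g-1}Y_g$. Each edge carries $\varepsilon^2$ and has at least one end at an open vertex.

The sum is finite in each degree. Indeed, edges have degree zero. Every nonconstant Taylor term at a vertex has positive degree, except $V_0/\varepsilon$, which supports at most one edge.

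Graphs without open vertices sum to $\log A$. Consider a graph with first Betti number $b$, with $k\ge1$ open vertices of total genus $g_o$, and with closed vertices of total genus $g_c$. By Euler's formula it has order $\varepsilon^{g-1}$, where
$$g=2b+k-1+g_o+2g_c\ \ge0.\tag{6.2}$$
So $\log(\Gamma Z^c/Z^c)$ has the required form.

**Genus zero.** The graphs with $g=0$ have one open vertex of genus zero, with closed leaves of genus zero attached. By Taylor's formula they sum to $Y_0(\mathcal G)$, the critical value of
$$\mathcal G(x)=V(x)+\sum_{d\ge0}(-1)^{d+1}\Big\langle\partial_x^dI(x),\frac{\partial\bar{\mathcal F}_0}{\partial\bar t_d}\Big\rangle=\mathsf s+\psi(S\mathbf J)=\phi^p\tilde S_p\Big(\mathbf J\oplus\sum_{d\ge-1}s_dz^d\Big).$$
The second equality uses (4.1) and the leading order of $\bar J=SJ$. We may set all but finitely many $t_d,s_d$ to zero. All sums are then finite at each Taylor order.

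By (2.3) and (2.4),
$$\tilde S_v^{-1}w=\mathbf J\oplus\Big(\sum_{d\ge0}s_dz^d-\mathcal F_0^oz^{-1}+O(z^{-2})\Big).$$
Lemma 1(b) therefore gives
$$\mathcal G(x)=s_{-1}+\mathcal F_0^o+\sum_{d\ge1}\phi^v_d(x)\,w_d.\tag{6.3}$$
The last sum is $O((x-\lambda(v))^2)$. So the critical point of $\mathcal G$ is $\lambda(v)$, and its critical value is $s_{-1}+\mathcal F_0^o$. $\square$

## 7. Proof of Theorem B

**Lemma 5.** *Let $\wp$ be the characteristic polynomial of $\mathcal U$. For every polynomial $f(\bar t)$ there is $K$ such that $\bar L(\xi)f=0$ whenever $\wp^K$ divides $\xi$.*

*Proof.* By the Cayley–Hamilton theorem, $\wp(\Lambda)$ maps $z^dH[z]$ into $z^{d+1}H[z]$. So $\ell$ raises the order in $z$ by at least $K-1$. For large $K$, every nonconstant term of $\bar L(\xi)$ then contains a derivative in a variable absent from $f$. Thus $\bar L(\xi)$ acts on $f$ by its constant term.

The commutation relations give
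$$2\bar L(\xi)=[\bar L(x),\bar L(\xi)]-[\bar L(1),\bar L(x\xi)].$$
For large $K$, each of $\bar L(\xi)$ and $\bar L(x\xi)$ acts by its constant term on the three polynomials $1$, $\bar L(x)1$ and $\bar L(1)1$. Applying the identity to $1$ shows that the constant term of $\bar L(\xi)$ is zero. $\square$

**Part 1.** By Proposition 3, we must describe the $X\in e^{V_0/\varepsilon}\mathcal R$ killed by all $\bar L(\xi)+\mathcal V(\xi)$.

Fix a degree $k$. The degree-$k$ components of $\bar L(\xi)X$ and $\mathcal V(\xi)X$ involve only the polynomials $X_k$ and $X_{k+1}$. For large $K$, the first vanishes when $\wp^K\mid\xi$, by Lemma 5. The second vanishes when $(x-\lambda_0)^K\mid\xi$, by the definition of $\mathcal V$.

Since $\wp(\lambda_0)\ne0$, every $\xi$ is a sum $\xi_1+\xi_2$ with $\wp^K\mid\xi_1$ and $(x-\lambda_0)^K\mid\xi_2$. Then
$$(\mathcal V(\xi)X)_k=(\mathcal V(\xi_1)X)_k=-(\bar L(\xi_1)X)_k=0 .$$
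By Lemma 4, $X=AY$ with $A\in\mathcal R^c$. It follows that $\bar L(\xi)A=0$ for all $\xi$, which proves part 1.

**Part 2.** We use two known facts about semisimple $M$.

- Givental's partition function has genus-zero part $\mathcal F_0$ and satisfies the closed constraints. Its ancestor correlators $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ are holomorphic on $M$ and vanish when $\sum d_i>3g-3+n$. See [G1] and [G2, Proposition 5].
- At a semisimple point there is $\mathsf R=1+\sum_{k\ge1}\mathsf R_kz^k$ with $[\mathsf R_{k+1},\mathcal U]=(\mu+k)\mathsf R_k$ [G1, Te].

The second fact is equivalent to
$$\mathsf R^{-1}\Lambda\mathsf R=\mathcal U+z^2\partial_z+\tfrac32z.\tag{7.1}$$

Call $p\in O$ *generic* if $\lambda(p)$ and the eigenvalues of $\mathcal U$ are $N+1$ distinct numbers. Generic points are dense, because the eigenvalues are local coordinates on $M$ and $\lambda_s\ne0$.

*Uniqueness.* Let $p$ be generic. On $H[z]/z^K$, the operator (7.1) has one Jordan block for each eigenvalue. The unit $e_1$ has a nonzero component along every idempotent. So $e_1$ is a cyclic vector for $\Lambda$ on $H[z]/z^K$, for every $K$.

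The operator $\bar L(\xi)$ is minus the derivative along $\xi(\Lambda)e_1$, plus terms of degree zero. As in Lemma 4, a solution in $\mathcal R^c$ that vanishes at $\bar t=0$ is therefore zero. By part 1, the open solutions in $\mathcal T_p$ form a line over $\mathbb C((\varepsilon))$. This proves uniqueness up to additive constants.

*Existence.* For each $p\in O$, formula (6.1) gives a formal solution $Z_p$ with potentials $\mathcal F^o_{g,p}$. After the prefactor is removed, each homogeneous component of $Z_p$ is a polynomial in a fixed finite set of ancestor variables, with coefficients holomorphic in $p$.

Let $\nabla$ denote differentiation in $p$ at fixed $t_*,s_*$. It commutes with $\mathcal L^\kappa_m$ and kills $Z^c$. By (2.1), $\nabla_\gamma(\tilde S\tilde q)_d=\tilde C_\gamma(\tilde S\tilde q)_{d+1}$. Hence
$$\nabla_\gamma Z_p=Z_p\sum_g\varepsilon^{g-1}\nabla_\gamma\mathcal F^o_{g,p}$$
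lies in $\mathcal T_p$, and it is again a solution.

By uniqueness, $\nabla\mathcal F^o_{g,p}$ is independent of $t_*,s_*$ for generic $p$, and then for all $p$ by continuity. So it is a closed holomorphic one-form on $O$. Subtract its primitive from $\mathcal F^o_{g,p}$. The resulting family is killed by $\nabla$. This says precisely that it is the family of Taylor series of one element of $\mathcal O(O)[[t_{\ge1},s_{\ge1}]]$. $\square$

## 8. Proof of Theorem C, and examples

The constancy of $h$ is Lemma 1(c).

**Part 1.** By (6.2), the graphs with $g=1$ are trees of two kinds.

Trees of the first kind have two open vertices of genus zero, joined directly or through a bivalent closed vertex of genus zero. After summing over leaves, each open vertex contributes the first derivative of $Y_0$ at $\mathcal G$, which is evaluation at $x=\lambda(v)$. The Hessian of $\bar{\mathcal F}_0$ depends only on $v$. So these trees contribute a function of $v$.

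Trees of the second kind have one open vertex, of genus one. They sum to $Y_1(\mathcal G)$. By (6.3),
$$\mathcal G''(\lambda(v))=d\lambda(w_1)/\lambda_s(v).$$
Let a dot denote $\partial/\partial t^1_0$. Differentiating $w_0=0$ gives $e_1+\dot v\circ w_1=0$. Hence $d\lambda(w_1)=-1/d\lambda(\dot v)$. Since $\lambda(v)=\partial\mathcal F_0^o/\partial s_0$, we obtain
$$\mathcal F_1^o=\frac{\kappa+h}{2}\log\frac{\partial^2\mathcal F_0^o}{\partial t_0^1\partial s_0}+G(v)\tag{8.1}$$
for some function $G$.

As in [BrB], the genus-zero recursions say that $T_{\alpha,a}v=0$. Applying $\partial/\partial s_0$ to the last component of this equation gives
$$T_{\alpha,a}\log\frac{\partial^2\mathcal F_0^o}{\partial t_0^1\partial s_0}=\frac{\partial^2\mathcal F_0^o}{\partial t_a^\alpha\partial s_0}.$$
So (8.1) satisfies (1.1) with $\frac12$ replaced by $\frac{\kappa+h}2$. This proves part 1.

**Part 2.** The operators $\nu(f)$ commute with $\Delta$. By Lemma 4, $\nu(x^{k+1})Z=\nu(x)^{k+1}Z$, which is the claim.

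**Part 3.** For any open extension $Z$, formula (2.6) gives the operator identity
$$Z^{-1}\circ\mathcal L^\kappa(\xi)\circ Z=\frac{\mathcal L^\kappa(\xi)Z}{Z}+D(\xi)+O(\varepsilon)\tag{8.2}$$
on functions independent of $s_{-1}$. The remainder is a differential operator that kills constants. The vector field $D(\xi)$ has components $[\xi(\tilde\Lambda_\infty)z^{-1}\tilde S_v^{-1}w]_+$. At $p$ we have $w=-ze_1$. So the value $D_0(\xi)\in\tilde H[z]$ of $D(\xi)$ at $p$ satisfies
$$[\tilde S\,D_0(\xi)]_+=-\xi(\tilde\Lambda)e_1.\tag{8.3}$$

Let $f$ be the genus-one potential of the given extension, minus that of our solution with constant $1-h$. Subtracting the $\varepsilon^0$ terms of the constraints, and subtracting the relations (1.1), gives
$$D(\xi)f+(\kappa-1+h)\,\xi'(\lambda(v))=0,\qquad T_{\alpha,a}f=0 .$$
At $p$, the field $T_{\alpha,a}$ is the vector $z^{a+1}e_\alpha-\tilde S_{a+1}e_\alpha$. These vectors span $\{X\in\tilde H[z]:(\tilde SX)_0=0\}$.

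Take $\xi=(x-\lambda_0)\wp(x)$, the characteristic polynomial of $\tilde{\mathcal U}$. By (8.3), $(\tilde SD_0(\xi))_0=-\xi(\tilde{\mathcal U})e_1=0$. So $D(\xi)f$ vanishes at $p$. Since $\xi'(\lambda_0)=\wp(\lambda_0)\ne0$, we get $\kappa=1-h$. $\square$

**Examples.**

1. Let $F=t^3/6$ and $F^o=ts+cs^3/6$ with $c\neq0$. Then (1.2) gives $h=1/(4c)$. For $c=1$ we recover the constant $1-h=3/4$ of [PST]. For any $c$, by (8.1), the genus-one constraint with $m=0$ at $t_*=s_{\ge1}=0$ reads
$$-\tfrac32\big(sG_s+\tfrac{\kappa+h}2\big)+sG_s+\kappa=0 .$$
So $G(0,s)=\frac{\kappa-3h}{2}\log s+\mathrm{const}$. For $\kappa=3/4$ and $c\ne1$, the canonical solution does not extend across $F^o_{ss}=0$.

2. Normalise the $A_{r-1}$ solution of [BB2] by $\eta_{\alpha\beta}=\delta_{\alpha+\beta,r}$ and $\lambda=s^r/r+\sum t^\alpha s^{\alpha-1}+O(t^2)$. At $t=0$ we have $EF^o_\alpha=s^\alpha/r$, so $h=(r-1)/2r$. For $r>2$, the constraints with constant $3/4$ are therefore incompatible with (1.1). The compatible constant is $(r+1)/2r$.

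3. For the solutions $F^o=t_1s\pm2\alpha^{-1}e^{t_2/2}\sinh\alpha(s+\beta)$, $\alpha\neq0$, attached to $\mathbb P^1$ in [BB, §6.3], one finds $h=1/(4\alpha^2)$.

## 9. Proof of Proposition D

First, the map $\xi\mapsto\xi(\Lambda)e_1$ is injective. At a semisimple point this follows from (7.1), since $c+z^2\partial_z+\frac32z$ is injective on $\mathbb C[[z]]$ for every $c$. If $\delta\notin\{3,5,\dots\}$, then $\Lambda^ke_1$ has the nonzero leading term $z^k\prod_{d=0}^{k-1}(d+\frac{3-\delta}2)\,e_1$. Formulas (8.2) and (8.3) do not use $F^o_{ss}\neq0$. Hence $\xi\mapsto D_0(\xi)$ is injective.

Suppose that $Z$ has been chosen with
$$Z^{-1}\mathcal L(\xi)Z=\varepsilon^{g-1}c(\xi)+O(\varepsilon^g).$$
For $g=1$ this holds by [BB, Theorem 3.4]. By [BB, Proposition 5.1], $[\mathcal L_m,\mathcal L_n]=(m-n)\mathcal L_{m+n}$. Applying this relation to $Z$ and using (8.2), we obtain
$$D(\zeta)c(\xi)-D(\xi)c(\zeta)=c(\zeta'\xi-\zeta\xi').\tag{9.1}$$
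Adding $f$ to $\mathcal F_g^o$ replaces $c(\xi)$ by $c(\xi)+D(\xi)f$.

Suppose that all $c(\xi)$ vanish to order $n$ at $p$, and let $c_n(\xi)$ be their homogeneous parts of order $n$. By (9.1), $D_0(\zeta)c_n(\xi)=D_0(\xi)c_n(\zeta)$. The constant vector fields $D_0(x^k)$ are linearly independent, so they extend to a basis of $\tilde H[z]$. In the dual coordinates, the formal Poincaré lemma gives a homogeneous series $f$ of order $n+1$ with $D_0(\xi)f=-c_n(\xi)$ for all $\xi$.

After adding this $f$, all $c(\xi)$ vanish to order $n+1$. Induction on $n$ makes $c$ zero, and induction on $g$ completes the proof. $\square$
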